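\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\paragraph{Proof:}}{\hfill$\square$\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ub}{\bar u}
\begin{document}

\title{Computing the Limit Payoffs of\\ Dynamic Sender-Receiver Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a dynamic sender-receiver game, a sender repeatedly advises a receiver
about a state that follows a Markov chain. The equilibrium payoffs of patient
players are known for a special class of chains, where the receiver needs only
to count how often each report is made. But what can be achieved when the
order of the reports matters too? In this paper, we answer this for every
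irreducible aperiodic chain, in every game where the receiver can benefit from
advice. We treat the sender as partially committed: she is held to the
distribution of her reports over $k$ periods, and is free in everything else.
The resulting linear program describes the limit set of equilibrium payoffs up
to an error of $O(1/k)$. We also show that this set can have a curved
boundary, and that it is undecidable whether the receiver can benefit at all.
\end{abstract}

\section{Introduction}

Advice is rarely given only once. An analyst reports on a market every
quarter, and a division reports on its needs in every budget round. The facts
change between reports, and the person who acts on them often cannot check
them even afterwards. \citet{RSV13} introduced a basic model of this, a dynamic
version of the cheap talk game of \citet{CS82}. A state follows a Markov chain.
In each period the sender sees the state and sends a message, and the receiver
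takes an action. The receiver observes neither the states nor his payoffs.
Which payoffs can arise in equilibrium when the players are patient?

\citet{RSV13} answered this for chains in which the probability of moving to a
different state $s'$ depends only on $s'$. This covers independent states and
all two-state chains. Under a strictness condition on both players' incentives,
the limit set is then a polygon given by a one-period problem. The receiver
fixes a response to each report; the sender must not gain from lies that
preserve the frequencies of the reports, as in~\citet{JS07}; and the receiver
must do at least as well as by ignoring her. They also showed that this
description can fail for other chains. To our knowledge, the general case has
remained open. \citet{ET13} and \citet{HTV15} study much larger classes of
games with privately observed Markov states. Their sharpest results for
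independent types assume private values, whereas our receiver cares about what
the sender knows; for such games, \citet{HTV15} identify a subset of the limit
payoffs. \citet{MS18} treat senders whose payoffs do not depend on the state.
Recently, \citet{Jain26} studied a variant in which the sender does not see the
actions. He constructs equilibria from the one-period model in which the sender
is held to her distribution of messages (see~\citet{LL24}), and finds that
there can be other equilibrium payoffs as well.

Our approach comes from the model of partial commitment of \citet{Conitzer16}.
There, a player can be held to the observable part of her strategy, but must
play a best response among the strategies that look the same; once signals are
allowed, these requirements are linear. (In repeated games, undetectable
deviations go back at least to~\citet{Lehrer92}.) We apply this to the sender's
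strategies over a block of $k$ periods, regarding two of them as the same to an
observer if they generate the same distribution over sequences of reports. It
is natural to expect that such blocks give some equilibria. The harder part is
to show that they give all of them. A block cannot simply be cut out of an
equilibrium, because the sender's reason to be honest at the end of the block
lies outside it, and the value of that reason depends on her private
information. Nor is it enough that this affects only a few periods, because one
lie can change how all later reports are interpreted.

We obtain the following results, for every irreducible aperiodic chain. The
payoffs of the $k$-period problem converge at rate $O(1/k)$. Those limit
payoffs that are individually rational for the receiver include every
equilibrium payoff, at every discount factor. If one of them is strictly
individually rational, then all of them are limits of sequential equilibrium
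payoffs. So the limit set can be approximated to any precision by linear
programming. In contrast, no algorithm can produce an exact semialgebraic
description of it, and already with four states it need not be a polygon.

\section{Definitions and Basic Properties}

There are finite sets $S$ of states, $B$ of actions, and $M$ of messages, with
$|M|\ge|S|=n$. The states $s_1,s_2,\ldots$ follow an irreducible aperiodic
Markov chain with transition matrix $P$, started from its invariant
distribution $m$. In period $t$, the sender (player 1) observes $s_t$ and sends
a message. Then a public random number is drawn uniformly from $[0,1]$, as
in~\citet{RSV13}. Finally the receiver (player 2) takes an action $b_t$, which
the sender observes. The payoffs are $u(s_t,b_t)$, where
$u=(u_1,u_2):S\times B\to[0,1]^2$ is extended linearly to mixed actions. (In
examples we do not rescale payoffs to $[0,1]$.) Payoffs are not observed, and
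period $t$ has weight $(1-\delta)\delta^{t-1}$. By ignoring the sender, the
receiver can guarantee
$$v=\max_{b\in B}\sum_{s\in S} m(s)u_2(s,b).$$

A {\em path} is a finite sequence of states that has positive probability. We
write $s^t$ for $(s_1,\ldots,s_t)$, and similarly for other sequences. Distances
between payoff vectors are in the maximum norm.

\begin{definition}
A {\em rule} of length $k$ assigns a mixed action $x(h)$ to every path $h$ of
length $1,\ldots,k$. Its payoff vector is
$U(x)=\frac1k\sum_{t=1}^k\Ex\,u(s_t,x(s^t))$.
\end{definition}

\begin{definition}
A {\em reporting strategy} chooses each report $a_t\in S$, possibly at random,
as a function of $s^t$ and $a^{t-1}$, such that $a^t$ is always a path. It is
{\em undetectable} if $a^k$ has the same distribution as $s^k$. A rule $x$ has
{\em no undetectable beneficial deviations} if every undetectable reporting
strategy satisfies $\frac1k\sum_{t=1}^k\Ex\,u_1(s_t,x(a^t))\le U_1(x)$.
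\end{definition}

\begin{definition}
$F_k$ is the set of payoff vectors of rules of length $k$ that have no
undetectable beneficial deviations. $F$ is the closure of $\bigcup_kF_k$, and
$E=\{e\in F: e_2\ge v\}$.
\end{definition}

The polygon of \citet{RSV13} is $\{e\in F_1:e_2\ge v\}$. We will show that $E$
is what replaces it in general.

\medskip
\noindent {\bf Example.} Each day's weather is an independent fair coin. The
state is $(c,d)$, the weather today and yesterday, and the receiver announces a
guess $(c',d')$. He gets $1$ if $d'=d$. The sender gets $2$ if $c'=c$, minus
whatever the receiver gets. With states as rows, the payoffs are:
\begin{center}
\begin{tabular}{r|c|c|c|c|}
 & $00$ & $01$ & $10$ & $11$\\ \hline
$00$ & $1,1$ & $2,0$ & $-1,1$ & $0,0$\\ \hline
$01$ & $2,0$ & $1,1$ & $0,0$ & $-1,1$\\ \hline
$10$ & $-1,1$ & $0,0$ & $1,1$ & $2,0$\\ \hline
$11$ & $0,0$ & $-1,1$ & $2,0$ & $1,1$\\ \hline
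\end{tabular}
\end{center}
Here $v=1/2$. The sender can report everything truthfully except $d_1$, which
she replaces by a fresh coin flip. This is undetectable, and its only effect on
payoffs is that the receiver's first guess is right with probability $1/2$. So
in $F_k$ the receiver gets at most $1-1/(2k)$. In particular, the one-period
problem suggests that advice is worthless to him. But consider the rule that
guesses $d_1$ at random and otherwise follows the reports. A lie about today's
weather costs the sender $2$ today and gains her at most $1$ tomorrow. So this
rule has no beneficial deviations at all, and it attains $1-1/(2k)$.

\medskip
Holding the sender to the distribution of her reports is equivalent to paying
her for them. This is a finite case of a duality due to \citet{Rochet87} and,
for dynamic problems, \citet{Rahman24}.

\begin{proposition}
A rule $x$ of length $k$ has no undetectable beneficial deviations if and only
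if there is a function $z$ on paths of length $k$ such that truthful reporting
maximizes $\Ex[\frac1k\sum_tu_1(s_t,x(a^t))+z(a^k)]$ over all reporting
strategies.
\label{prop:transfers}
\end{proposition}
\begin{proof}
All undetectable strategies have the same $\Ex\,z(a^k)$, which gives the ``if''
part. Conversely, finding the best undetectable strategy is a linear program
over mixtures of the finitely many pure strategies, with one equality
constraint for each path of length $k$. Truthful reporting solves it, and we
take for $z$ the Lagrange multipliers of these constraints.
\end{proof}

\section{Adding Promises}

To compare rules of different lengths, we record what the future is worth to
the sender after each sequence of reports. Because she may have lied, this must
be a vector, with one entry for each true state; such vectors were used
by~\citet{FP00}.

We first need some notation. The sender does not influence the states, so her
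incentives do not change if we replace $u_1$ by
$$\ub(s,b)=u_1(s,b)-\frac1{|B|}\sum_{b'\in B}u_1(s,b').$$
Note that $|\ub|\le1$, and that the uniform mixed action has $\ub$-payoff $0$.
Write $s\sim_0s'$ if $\ub(s,\cdot)=\ub(s',\cdot)$. For $j\ge1$, write
$s\sim_js'$ if $s\sim_{j-1}s'$ and $P(s,X)=P(s',X)$ for every class $X$ of
$\sim_{j-1}$. These relations stop changing by $j=n$; let $\sim$ be $\sim_n$.
Let $\mathcal V$ be the space of functions $S\to\mathbb R$ that are constant on
the classes of $\sim$. It contains each $\ub(\cdot,b)$, and it is closed under
pointwise maxima and under $g\mapsto Pg$, where
$(Pg)(s)=\sum_{s'}P(s,s')g(s')$.

Let two copies of the chain move independently until they meet, and together
from then on. Let $\tau\ge1$ bound the expected number of periods in which they
differ, for all pairs of starting states. For $g\in\mathcal V$, let
$\spn g=\max g-\min g$ and $\Gamma g=\sum_{j\ge0}(P^jg-m\cdot g)$. Then
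$\Gamma g\in\mathcal V$, and
\begin{equation}
\Gamma g-P\Gamma g=g-m\cdot g,\qquad \spn\Gamma g\le\tau\spn g.
\label{eq:poisson}
\end{equation}
Finally, let $D=4\tau^2$.

\begin{definition}
A {\em scheme} of length $k$ consists of a rule $x$ and, for each path $h$ of
length $1,\ldots,k$, a {\em promise} $V(h)\in\mathcal V$ with values in
$[0,D]$. We require that for every path $h=(h^-,a)$ of length $2,\ldots,k$, the
function
\begin{equation}
G_h=\ub(\cdot,x(h))+PV(h)-V(h^-)
\label{eq:G}
\end{equation}
is maximized at the last report $a$. $O_k$ is the set of payoff vectors $U(x)$
of schemes of length $k$.
\end{definition}

The condition is linear, so $O_k$ is a polygon. Adding a constant to a promise
does not affect it. A scheme is a relaxation in two ways: it gives no incentive
in the first period, and its last promises never have to be kept.

\begin{proposition}
For every $k$, the set $O_k$ contains every $F_l$. It also contains the payoff
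vector of every Nash equilibrium of the dynamic game, for every $\delta$.
\label{prop:outer}
\end{proposition}
\begin{proof}
We treat both cases together. In the first, let $y$ be a rule of length $l$
with no undetectable beneficial deviations, and let $z$ be as in
Proposition~\ref{prop:transfers}. Let $\omega_j=1/l$ for $j\le l$ and
$\omega_j=0$ afterwards. In the second, let $\omega_j=(1-\delta)\delta^{j-1}$
and $z=0$, and let $y(h)$ be the equilibrium distribution of $b_j$ given
$s^j=h$. In both cases, truthful reporting maximizes
$\Ex[\sum_j\omega_j\ub(s_j,y(a^j))+z]$. (In the second case, this is because
the sender could feed any reports to her equilibrium strategy in place of the
true states.) We must show that $e=\sum_j\omega_j\Ex\,u(s_j,y(s^j))$ is in
$O_k$.

For a path $h$ of length $j-1\ge0$, let $W(h)(s)$ be the most that the sender
can get from period $j$ on, including $z$, if she has reported $h$ and $s_j=s$.
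Then $W(h)(s)$ is the maximum of $\omega_j\ub(s,y(h,a))+(PW(h,a))(s)$ over the
$a$ for which $(h,a)$ is a path. By backward induction (and a limit, in the
second case), $W(h)\in\mathcal V$. Truthful reporting is optimal and gives each
path positive probability. So for every path $(h,a)$, the function
\begin{equation}
\omega_j\ub(\cdot,y(h,a))+PW(h,a)-W(h)
\label{eq:bellman}
\end{equation}
is maximized at $a$: it is at most $0$ everywhere, and equals $0$ there.

A sender in state $s$ can simulate a coupled copy of the chain starting at
$s'$, and report as if that copy were real. Her payoff then differs from that
of the copy only while the two states differ. The weights are nonincreasing, so
$\spn W(h)\le2\tau\omega_j$. Shift each $W(h)$ to have minimum $0$;
then~(\ref{eq:bellman}) is still maximized at $a$. In the first case, $W(h)$ is
now $0$ for paths of length $l$, and we set it to $0$ for longer paths.

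We now run one copy of $y$ from every starting date. Extend the chain to a
stationary process indexed by all integers, and let
$$X_t=\sum_{j\ge1}\omega_j\,y(s_{t-j+1},\ldots,s_t),\qquad
Y_t=\Gamma W(\emptyset)+\sum_{j\ge1}W(s_{t-j+1},\ldots,s_t).$$
Then $Y_t\in\mathcal V$ and $\spn Y_t\le2\tau^2+2\tau\le D$.
Sum~(\ref{eq:bellman}) over the paths $(s_{t-j+1},\ldots,s_t)$, $j\ge1$.
By~(\ref{eq:poisson}), the result is $\ub(\cdot,X_t)+PY_t-Y_{t-1}$ plus a
constant, so this function is maximized at $s_t$.

For a path $h$ of length $t$, let $x(h)=\Ex[X_t\mid s^t=h]$ and
$V(h)=\Ex[Y_t\mid s^t=h]$. For $t\ge2$, the Markov property gives
$\Ex[Y_{t-1}\mid s^t=h]=V(h^-)$. Hence $G_h$ is maximized at the last report,
and after shifting the promises into $[0,D]$ we have a scheme. Its expected
payoff in each period is $\Ex\,u(s_t,X_t)=e$.
\end{proof}

To go back from schemes to rules, we need some slack in the sender's
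incentives. There can be none between equivalent states, but there can be
between all others.

\begin{proposition}
There is a constant $\gamma\in(0,1)$, computable from the game, such that for
every $k$ there exist a rule $x^0$ of length $k$, functions
$f_1,\ldots,f_k:S\to[0,1]$, and functions $V^0(h)\in\mathcal V$ with values in
$[0,1]$ that vanish for paths of length $0$ and $k$, with the following
property. For every path $h=(h^-,a)$ of length $t\le k$,
$$G^0_h=\ub(\cdot,x^0(h))+PV^0(h)-V^0(h^-)-f_t$$
is maximized at $a$. If $t\le k-n$, then moreover
$G^0_h(s)\le G^0_h(a)-\gamma$ for all $s\not\sim a$.
\label{prop:probe}
\end{proposition}

The proof is in the appendix. We use $x^0$ to fade a scheme in and out, slowly
enough that the slack absorbs the disturbance.

\begin{proposition}
There is a constant $C$, computable from the game, such that for every $k$
there are functions $f'_1,\ldots,f'_k:S\to[0,1]$ with $\sum_t\max f'_t\le C$
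and the following property. For every scheme $(x,V)$ of length $k$, there are a
rule $x'$ and a function $g$ on paths of length $k$ such that:
\begin{enumerate}
\item $U(x')$ is within $C/k$ of $U(x)$.
\item For every distribution of $s_1$ and every reporting strategy,
$$\Ex\sum_{t=1}^k\big(\ub(s_t,x'(a^t))-f'_t(s_t)\big)\le\Ex\,g(a^k),$$
with equality for truthful reporting.
\item $|g(a^k)-\sum_{t=2}^kG_{a^t}(a_t)|\le C$ for every path $a^k$.
\end{enumerate}
In particular, $x'$ has no undetectable beneficial deviations.
\label{prop:ramp}
\end{proposition}
\begin{proof}
Let $\rho=\gamma/(D+1)$. For $1\le t\le k+1$, define $\theta_t$ by
$$1-\theta_t=(1+\rho)^{-\max\{0,\,\min\{t-1,\;k-n+1-t\}\}}.$$
Then $\theta_1=0$, and $\theta_t=0$ for $t>k-n$. Also,
$|\theta_{t+1}-\theta_t|\le\rho(1-\theta_t)$ and
$\sum_{t\le k}(1-\theta_t)\le n+4/\rho$. Let $C=(D+5)(n+4/\rho)$ and
$f'_t=(1-\theta_t)f_t$. For a path $h$ of length $t\ge1$, let
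$$x'(h)=\theta_tx(h)+(1-\theta_t)x^0(h),\qquad
V'(h)=\theta_{t+1}V(h)+(1-\theta_{t+1})V^0(h),$$
and let $V'(\emptyset)=0$. Part 1 is immediate.

Let $G'_h=\ub(\cdot,x'(h))+PV'(h)-V'(h^-)-f'_t$. Substituting, we get
\begin{equation}
G'_h=\theta_tG_h+(1-\theta_t)G^0_h+(\theta_{t+1}-\theta_t)P\big(V(h)-V^0(h)\big),
\label{eq:mix}
\end{equation}
where the first term is absent for $t=1$. The first two terms are maximized at
the last report $a$. The third is zero if $t>k-n$. Otherwise, it is in
$\mathcal V$ and has span at most $\gamma(1-\theta_t)$. So it has the same value
at $s$ and $a$ if $s\sim a$, and it is outweighed by the slack in the second
term if $s\not\sim a$. Hence $G'_h$ is maximized at $a$.

Let $g(a^k)=\sum_{t=1}^kG'_{a^t}(a_t)$. The reports $a^t$ are made before
$s_{t+1}$ is drawn, so $\Ex\,(PV'(a^t))(s_t)=\Ex\,V'(a^t)(s_{t+1})$. Since $V'$
vanishes for paths of length $0$ and $k$, the promises telescope, and the
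left-hand side in part 2 equals $\Ex\sum_tG'_{a^t}(s_t)$. Part 2 follows.

For part 3, note that $|G_h|\le1+D$ and $|G^0_h|\le3$. By~(\ref{eq:mix}),
$|G'_h-G_h|\le(D+5)(1-\theta_t)$ for $t\ge2$, and $|G'_h|\le4$ for $t=1$.
Finally, $\Ex\sum_tf'_t(s_t)$ and $\Ex\,g(a^k)$ are the same for all
undetectable strategies, so part 2 implies the last claim.
\end{proof}

\begin{theorem}
For every $k$, we have $F_k\subseteq F\subseteq O_k$, and every point of $O_k$
is within $C/k$ of a point of $F_k$. In particular, $F$ is convex and is the
limit of both sequences.
\label{th:sandwich}
\end{theorem}
\begin{proof}
$O_k$ is closed, so $F\subseteq O_k$ by Proposition~\ref{prop:outer}. The rest
follows from Proposition~\ref{prop:ramp} and the convexity of $O_k$.
\end{proof}

\noindent {\bf Example continued.} In the weather game, the receiver's best
payoff is $1-1/(2k)$ in $F_k$, and hence $1$ in $F$. So the rate in
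Theorem~\ref{th:sandwich} cannot be improved.

\section{Equilibria of the Dynamic Game}

We now return to the game itself, in which nobody can commit and nothing can be
paid. As in~\citet{FLM94}, future play will take the place of payments. This
requires some care, because the sender has private information about what a
change in future play is worth. What saves us is that the functions $f'_t$ in
Proposition~\ref{prop:ramp} are the same for all schemes.

\begin{theorem}
For every $\delta$, every Nash equilibrium payoff vector lies in $E$. If $E$
contains a point with $e_2>v$, then as $\delta\to1$ the sets of Nash and of
sequential equilibrium payoff vectors both converge to $E$ in Hausdorff
distance.
\label{th:main}
\end{theorem}
\begin{proof}
An equilibrium payoff vector lies in every $O_k$, hence in $F$, and it gives the
receiver at least $v$. This proves the first claim. Since $E$ is compact, for
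the second it suffices to approximate each $e$ in a dense subset of $E$, for
all $\delta$ close to $1$. By convexity we may assume $e_2>v$. We also assume
for now that $\ub$ is not identically zero.

\medskip\noindent{\em Three schemes.} Let $\ub^*$ be the sender's payoff at $e$,
measured with $\ub$ instead of $u_1$, and let
$$\ub^+=\sum_sm(s)\max_b\ub(s,b)>0,\qquad
\ub^-=\min_b\sum_sm(s)\ub(s,b)\le0.$$
Then $\ub^-\le\ub^*\le\ub^+$. The first inequality holds throughout $F$ because
reporting an independent copy of the chain is undetectable.

The {\em high} scheme plays the sender's favorite action for the current
report, with the constant promise $\Gamma\max_b\ub(\cdot,b)$. The {\em low}
scheme always plays an action $b^-$ that attains $\ub^-$, with the constant
promise $\Gamma\ub(\cdot,b^-)$. (Both promises are shifted into $[0,D]$.)
By~(\ref{eq:poisson}), these are schemes, and $G_h(a)$ always equals $\ub^+$ in
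the first and $\ub^-$ in the second. Their payoff vectors are in $F$. Mixing a
little of both into $e$, we may assume that
$\ub^-+3\eta\le\ub^*\le\ub^+-3\eta$ for some $\eta>0$. The {\em main} scheme is
a scheme with payoff vector $e$, which exists for every $k$ by
Theorem~\ref{th:sandwich}.

Apply Proposition~\ref{prop:ramp} to each of the three, and in each case let
$\Delta(a^k)=g(a^k)/k-\ub^*$. Then $|\Delta|\le K$, where $K=2+D+C$. Play will
be divided into {\em rounds}, each consisting of $L$ idle periods with the
uniform mixed action, followed by a block of $k$ periods governed by one of the
three rules $x'$. Fix a small $\zeta\in(0,\eta)$. We choose $L$, and then $k$,
so large that:
\begin{itemize}
\item[(a)] For all reports, $\Delta\ge2\eta$ in a high round and
$\Delta\le-2\eta$ in a low round.
\item[(b)] In a main round with truthful reports, given any earlier history,
$|\Ex\,\Delta|\le\zeta$, and the expected average payoff vector over the round
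is within $\zeta$ of $e$.
\end{itemize}
Here (a) follows from part 3 of the proposition. For (b), parts 1 and 2 give an
error of $O(1/k)$ over the block if its first state has distribution $m$, and
the idle periods bring that distribution as close to $m$ as we like.

\medskip\noindent{\em The strategies.} After each sequence of reports, fix a map
from $M$ onto the states that extend the sequence to a path. The receiver reads
messages as reports by this map. The sender reports truthfully, choosing
uniformly among the messages with the right meaning. So every message has
positive probability, and by Bayes' rule the receiver believes every report.

Let $\beta=\delta^{L+k}$, and let $\Delta_j$ be the value of $\Delta$ in round
$j=0,1,\ldots$. The players keep an account
$$A_0=0,\qquad A_{j+1}=\big(A_j-(1-\beta)\Delta_j\big)/\beta.$$
Round $j$ is high if $A_j>\zeta$, low if $A_j<-\zeta$, and main otherwise. In
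period $t$ of a block, the receiver plays $x'$ with probability $\delta^{k-t}$,
and the uniform mixed action otherwise. All his randomization uses the public
number, so any deviation by him is observed. After one, the sender sends
uniformly random messages forever, and the receiver ignores them and plays
myopically; this is an equilibrium of the continuation game. If the sender has
lied and the receiver has not deviated, she follows any optimal continuation
strategy.

\medskip\noindent{\em The sender's incentives.} We have
$A_{j+1}-A_j=\frac{1-\beta}{\beta}(A_j-\Delta_j)$. For $\delta$ close to $1$,
these steps are smaller than $\zeta$. By (a), the account does not move away
from $0$ when $\zeta<|A_j|\le2\zeta$. So $|A_j|\le2\zeta$ at all times, whatever
is reported. Consequently, for every sequence of reports,
$$(1-\beta)\sum_{j\ge0}\beta^j\Delta_j=A_0-\lim_j\beta^jA_j=0.$$

The probabilities $\delta^{k-t}$ exactly offset discounting within a block: in
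round $j$, every term $\ub(s_t,x'(a^t))$ has weight
$(1-\delta)\delta^{L+k-1}\beta^j$. Apply part 2 of Proposition~\ref{prop:ramp}
to each round, conditional on the history before it. The terms $f'_t(s_t)$ do
not depend on which rule is used, so the sender cannot affect them. Hence, up
to a positive factor and an additive constant, her payoff from any strategy is
at most $\Ex\sum_j\beta^j\Delta_j=0$, with equality if she is truthful. So
truthful reporting is optimal, and it remains optimal after every truthful
history.

\medskip\noindent{\em The payoffs.} Squaring the recursion for the account gives
$$A_j^2-\beta A_{j+1}^2=(1-\beta)\big(2A_j\Delta_j-(1-\beta)\Delta_j^2-\beta A_{j+1}^2\big).$$
Summing from any round $i$ on, with weights $\beta^{j-i}$, we obtain
$$(1-\beta)\sum_{j\ge i}\beta^{j-i}A_j\Delta_j\le4\zeta^2+(1-\beta)K^2/2.$$
In a high or low round, $A_j\Delta_j\ge2\zeta\eta$ by (a). In a main round, its
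conditional expectation is at least $-\zeta^2$ by (b). So for $\delta$ close to
$1$, after any truthful history, the expected discounted fraction of high and
low rounds is at most $3\zeta/\eta$. By (b), the continuation payoff vector
after any such history is therefore within
$\zeta+3\zeta/\eta+O((L+k)(1-\delta))$ of $e$. We can make this as small as we
like by choosing $\zeta$ small and then $\delta$ close to $1$.

\medskip\noindent{\em The receiver's incentives.} If the receiver deviates, he
learns nothing further about the states. The total variation distances between
his later beliefs and $m$ sum to at most $\tau$. So he gets at most
$v+(1-\delta)(1+\tau)$. Since $e_2>v$, this is less than his continuation
payoff.

Finally, if $\ub$ is identically zero, then the sender is always indifferent.
We then make every round a main round, and the same conclusions hold.
\end{proof}

By Theorem~\ref{th:main}, $E$ contains a point with $e_2>v$ exactly when some
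equilibrium, at some discount factor, gives the receiver more than $v$. If
there is no such point, then $E$ is a single point or a segment on which
$e_2=v$. A single point is attained by the equilibrium without communication.
For a segment, we have proved only that it contains all equilibrium payoffs.

\section{Computational Results}

The linear program in Figure~\ref{fi:LP} optimizes any weighted sum of the two
payoffs over $F_k$. It has $O(n^k(n+|B|))$ variables and constraints.

\begin{figure}[t]
\begin{center}
\begin{tabular}{|r l|}
\hline
{\bf maximize} & $\frac1k\sum_{h=(h^-,a)}\Pr(h)\sum_{b}x(h,b)\,\big(\lambda_1u_1(a,b)+\lambda_2u_2(a,b)\big)$\\
$(\forall\,h=(h^-,a))\ (\forall\,s)$ & $G_h(s)\le G_h(a)$\\
$(\forall\,h$ of length $k)$ & $V(h)=0$\\
$(\forall\,h)$ & $\sum_bx(h,b)=1$\\
$(\forall\,h)\ (\forall\,b)$ & $x(h,b)\ge0$\\ \hline
\end{tabular}
\end{center}
\caption{Linear program for $F_k$. Here $h$ ranges over paths of length
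$1,\ldots,k$, the vectors $V(h)$ and $V(\emptyset)$ are variables in
$\mathbb R^S$, and $G_h$ is given by~(\ref{eq:G}).}
\label{fi:LP}
\end{figure}

\begin{proposition}
A rule $x$ is part of a feasible solution in Figure~\ref{fi:LP} if and only if
it has no undetectable beneficial deviations.
\end{proposition}
\begin{proof}
If it has none, take $V=kW$, with $W$ the shifted functions from the proof of
Proposition~\ref{prop:outer}. Conversely, given a feasible solution, telescoping
gives
$$\Ex\sum_t\ub(s_t,x(a^t))\le\Ex\,V(\emptyset)(s_1)+\Ex\sum_tG_{a^t}(a_t),$$
with equality for truthful reporting. The right-hand side is the same for all
undetectable strategies.
\end{proof}

\begin{corollary}
Given a game with rational data and a rational $\epsilon>0$, one can compute to
within $\epsilon$ the limit of the receiver's best equilibrium payoff as
$\delta\to1$. If this limit exceeds $v$, one can also compute the limit set $E$
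to within $\epsilon$.
\label{co:approx}
\end{corollary}
\begin{proof}
By Theorem~\ref{th:main}, the first limit is $\max_{e\in F}e_2$, so by
Theorem~\ref{th:sandwich} it suffices to take $k\ge C/\epsilon$. If it exceeds
$v$, then by increasing $k$ we eventually find a point of $F$ with second
coordinate $v+\sigma$, where $\sigma>0$. Now let $k\ge C/\sigma$. Mixing this
point into any point of $E$, with weight $C/(k\sigma)$, gives the receiver at
least $v+C/k$. So the polygon $\{e\in F_k:e_2\ge v\}$ is within
$C/k+C/(k\sigma)$ of $E$.
\end{proof}

One might hope that some computable choice of $k$ gives the exact answer, as
$k=1$ does for the chains of \citet{RSV13}. The next result rules this out,
along with every other way of computing an exact semialgebraic description of
$E$. The corresponding question for one-shot cheap talk is
NP-complete~\citep{BTXZ24}.

\begin{theorem}
It is undecidable whether a given game has an equilibrium, at any discount
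factor, in which the receiver gets more than $v$.
\label{th:undecidable}
\end{theorem}
\begin{proof}
By Theorem~\ref{th:main}, the question is whether some $F_k$ contains a point
with $e_2>v$. Like \citet{MHC03}, we reduce from a problem about probabilistic
automata. We are given a finite set $Q$, an initial element $q_0$, an accepting
set $Q^+\subseteq Q$, and a rational stochastic matrix $T_\ell$ on $Q$ for each
letter $\ell$ of a finite alphabet. It is undecidable whether some word is
accepted with probability greater than $1/2$~\citep{Paz71,GO10}. We may assume
$q_0\notin Q^+$, since otherwise the empty word is accepted.

Add a reset letter $\#$. In each period, a letter $\ell_t$ is drawn
independently; it is $\#$ with probability $1/2$, and otherwise uniform on the
alphabet. If $\ell_t=\#$ then $q_t=q_0$, and otherwise $q_t$ is drawn from
$T_{\ell_t}(q_{t-1},\cdot)$. The states are the pairs $(\ell,q)$ that are
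reachable from $(\#,q_0)$. This chain is irreducible and aperiodic. An action
consists of a bet $b\in\{0,1\}$ and a letter $\ell'$, possibly $\#$. The payoffs
are
$$u_2=b\,(\mathbf 1[q\in Q^+]-1/2),\qquad u_1=\mathbf 1[\ell'=\ell]-u_2.$$
The probability that $q\in Q^+$ is at most $1/2$, so $v=0$.

First suppose that a word $w$ is accepted with probability greater than $1/2$.
Consider the rule of length $|w|+1$ that always repeats the reported letter,
and bets only in the last period, and only if the reported letters spell $\#w$.
Each false letter costs the sender $1$, and the bet is worth at most $1/2$ to
her either way. So truthful reporting is optimal, and the receiver's payoff is
positive.

Now suppose there is no such word, and let $x$ be a rule with no undetectable
beneficial deviations. Let the sender report the true letters, together with
her own run of the automaton on them. She draws its first element from $m$
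conditional on $\ell_1$, and keeps it independent of the true run given the
letters. This is undetectable, and it leaves the expectation of
$\mathbf 1[\ell'=\ell]$ unchanged. Since it is not beneficial, the receiver's
payoff under it is at least $U_2(x)$. But under it, the probability that
$q_t\in Q^+$ given the reports so far is
$\Pr(q_t\in Q^+\mid\ell_1,\ldots,\ell_t)$. This is an average of acceptance
probabilities of words, namely the possible words since the last reset. So it
is at most $1/2$, no bet has positive expected value, and $U_2(x)\le0$.
\end{proof}

\section{The Value of Longer Memory}

In the weather game, long blocks were needed only to dilute the first period;
the rule itself never looked back more than one day. Does a fixed amount of
memory always suffice? The following game suggests why not: every additional
report from the past sharpens the receiver's decision. It also shows that $E$
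can sometimes be found in closed form when it is not a polygon.

\begin{proposition}
There is a game with four states and four actions in which the Pareto frontier
of the limit set of equilibrium payoffs is the parabolic arc
$$\{(2-\alpha+\alpha^2/2,\ \alpha(1-\alpha)/2):0\le\alpha\le1/2\}.$$
\label{prop:parabola}
\end{proposition}
\begin{proof}
The state is $(\ell,q)\in\{0,1\}^2$. The letters $\ell_t$ are independent fair
coins. With probability $1/2$ we set $q_t=\ell_t$, and otherwise $q_t=q_{t-1}$.
An action is $(b,\ell')\in\{0,1\}^2$, and the payoffs are
$u_1=2\cdot\mathbf 1[\ell'=\ell]-bq$ and $u_2=b(q-1/2)$, so $v=0$. In the
two-sided stationary process, the probability that $q_t=1$ given all letters up
to time $t$ is $p_t=\sum_{j\ge0}2^{-j-1}\ell_{t-j}$, which is uniform on
$[0,1]$.

Consider a rule with no undetectable beneficial deviations, and let $\alpha$ be
its average probability of $b=1$. The sender can report the true letters and an
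independent run of $q$, as in the proof of Theorem~\ref{th:undecidable}. So the
average of $\Ex\,b_tq_t$ under truthful reporting is at most its average under
this deviation, where $\Ex\,b_tq_t=\Ex\,b_tp_t$. The latter average is at most
$\alpha-\alpha^2/2$, the value obtained by betting exactly when
$p_t\ge1-\alpha$. Hence
$$U_2\le\alpha(1-\alpha)/2,\qquad U_1\le2-U_2-\alpha/2.$$
In particular, $U_2\le1/8$. If $U_2=\alpha_0(1-\alpha_0)/2$ with
$0\le\alpha_0\le1/2$, then $\alpha\ge\alpha_0$, and so
$U_1\le2-\alpha_0+\alpha_0^2/2$. Since also $U_1\le2$ always, every point of $E$
is weakly dominated by a point of the arc.

Conversely, let $\alpha\in(0,1/2]$ be a multiple of $2^{-r}$. Consider the rule
that repeats the reported letter and, from period $r$ on, bets exactly when the
last $r$ reported letters (most recent first) form a binary fraction that is at
least $1-\alpha$. As $k\to\infty$, its payoff vector tends to the point of the
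arc with parameter $\alpha$. Suppose false letters change the bet in period
$t$, and the latest one was in period $t-j$. Then the $j$ true letters after it
must agree with the first $j$ binary digits of $1-\alpha$. This has probability
$2^{-j}$, independently of everything up to period $t-j$. So the expected number
of changed bets is at most twice the expected number of false letters. A
changed bet gains the sender at most $1$, and a false letter costs her $2$, so
truthful reporting is optimal. Hence the arc lies in $E$, and
Theorem~\ref{th:main} applies.
\end{proof}

\section{Conclusion}

When states are linked over time, so are the constraints on a sender who must
keep her reports plausible. We captured these constraints by holding her to the
distribution of her reports over $k$ periods, and requiring a best response
among the strategies that generate it. The resulting payoff sets converge at
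rate $1/k$ (Theorem~\ref{th:sandwich}). Whenever the receiver can benefit from
advice, the individually rational part of their limit is the limit set of
equilibrium payoffs, for every irreducible aperiodic chain
(Theorem~\ref{th:main}). This set can be approximated by linear programming
(Corollary~\ref{co:approx}). However, it need not be a polygon
(Proposition~\ref{prop:parabola}), and even whether it gives the receiver any
benefit is undecidable (Theorem~\ref{th:undecidable}).

Several questions remain. When $E$ is a segment on which the receiver gets
exactly $v$, which of its points are limits of equilibrium payoffs? Our linear
program has size exponential in $1/\epsilon$; can this be avoided when the
number of states is fixed? Finally, in the model of \citet{Jain26}, the receiver
cannot be punished and must respond myopically to each message. The constraints
are then no longer linear, and it would be interesting to know whether the
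equilibrium payoffs can still be approximated.

\appendix
\section{Inequivalent States Can Be Strictly Separated}

Here we prove Proposition~\ref{prop:probe}. The rule elicits the sender's
current preferences, then her prediction of tomorrow's preferences, then her
prediction of tomorrow's prediction, and so on. Each level uses a quadratic
scoring rule~\citep{Brier50}. The idea of separating types by successive
refinements, with rapidly decreasing weights, is due to~\citet{AM92}.

\begin{proof}
Let $\phi_0(s)=\ub(s,\cdot)\in\mathbb R^B$. For $1\le j\le n$, let $\phi_j(s)$
be the vector of the probabilities $P(s,X)$, where $X$ ranges over the classes
of $\sim_{j-1}$. For a state $a$, let $\psi_j^a(s)=P(a,X)$, where $X$ is the
$\sim_{j-1}$ class of $s$. Then $\psi^a_j$ is constant on these classes, and
$(P\psi_j^a)(s)=\langle\phi_j(s),\phi_j(a)\rangle$.

Let $\kappa\in(0,1]$ be a lower bound on all nonzero values of
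$\frac12\|\phi_j(s)-\phi_j(s')\|_2^2$. Let $\epsilon_j=(\kappa/4)^j/|B|$, so
that $\sum_{i>j}\epsilon_i\le\kappa\epsilon_j/3$, and let
$\gamma=\kappa\epsilon_n/2$. Let $r_t=\min\{n,k-t\}$. For a path $h$ of length
$t\ge1$ that ends in $a$, define
$$x^0(h)(b)=\frac{1+\ub(a,b)}{|B|},\qquad
V^0(h)=\sum_{j=1}^{r_t}\epsilon_j\psi_j^a,\qquad
f_t(s)=\sum_{j=0}^{r_t}\frac{\epsilon_j}2\|\phi_j(s)\|_2^2,$$
and let $V^0(\emptyset)=0$. These have the required ranges, and $V^0(h)=0$ when
$t=k$. Since $\ub(s,x^0(h))=\epsilon_0\langle\phi_0(s),\phi_0(a)\rangle$, we get
$$G^0_h(a)-G^0_h(s)=\sum_{j=0}^{r_t}\frac{\epsilon_j}2\|\phi_j(s)-\phi_j(a)\|_2^2
-\big(V^0(h^-)(a)-V^0(h^-)(s)\big).$$

The promise $V^0(h^-)$ involves only levels $i\le r_t+1$. So if $s\sim_{r_t}a$,
both terms are zero. Otherwise, let $j\le r_t$ be the first level with
$s\not\sim_ja$. Then $\phi_j(s)\ne\phi_j(a)$, so the first term is at least
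$\kappa\epsilon_j$. Levels $i\le j$ contribute nothing to the second term, so it
is at most $\sum_{i>j}\epsilon_i\le\kappa\epsilon_j/3$. The difference is
therefore at least $\gamma$. Finally, if $t\le k-n$ then $r_t=n$, so this case
covers every $s\not\sim a$.
\end{proof}

\end{document}
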